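\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\prf}{\noindent\textbf{Proof: }}
\newcommand{\done}{\hfill\dag\medskip}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}

\title{Triangle-Free Subgraphs from Large Cardinal Axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Erd\H{o}s and Hajnal asked whether, for each infinite $\kappa$, every graph of large enough chromatic number has a triangle-free subgraph of chromatic number $\kappa$. We show that the answer is yes if there is a proper class of indestructible supercompact cardinals. A positive answer is therefore consistent relative to a proper class of supercompact cardinals. The subgraph can be taken to omit all odd cycles up to any given length. The proof thins out the graph generically, and uses averaging along a fine ultrafilter both to show that the thinned graph keeps the right chromatic number and to find a witness in the ground model. From one strongly compact cardinal, we also obtain a model of CH in which every graph of chromatic number at least $\aleph_2$ has an uncountably chromatic triangle-free subgraph.
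\end{abstract}

\section{Introduction}

Erd\H{o}s and Rado \cite{er60} constructed triangle-free graphs of every infinite chromatic number, and Erd\H{o}s and Hajnal \cite{eh66} showed that any finite list of odd cycles can be excluded as well. A long-standing question is whether such graphs are unavoidable, in the sense that one of them sits inside every graph of high chromatic number. We work with the following form of it, which is recorded in \cite{bloom} as Problem 1175 (for triangles) and under Problem 740 (in general).

\begin{problem}[Erd\H{o}s--Hajnal] \label{ehproblem}
Let $\kappa$ be an infinite cardinal and $3 \leq r < \omega$. Is there a cardinal $\lambda$ such that every graph of chromatic number at least $\lambda$ has a subgraph of chromatic number $\kappa$ with no odd cycle of length at most $r$?
\end{problem}

Only odd cycles can be excluded, because every uncountably chromatic graph contains a $4$-cycle \cite{eh66}. The countable case is understood. R\"odl \cite{rodl} treated triangles, and Steiner \cite{steiner} has recently treated all odd cycles.

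\begin{theorem}[\cite{rodl}, \cite{steiner}]
For $\kappa = \aleph_0$ and every $r$, Problem \ref{ehproblem} has a positive answer with $\lambda = \aleph_0$.
\end{theorem}

Erd\H{o}s and Hajnal originally conjectured that $\lambda = \kappa$ always works. Komj\'ath and Shelah \cite{ks88} forced a counterexample with $\kappa = \aleph_1$ and $r = 3$, which leaves the question of whether any $\lambda$ works. R\"odl's induction does not answer it. That argument ends with either the desired subgraph or a large finite clique, and a finite clique is of no use when $\kappa$ is uncountable. As far as we know, a positive answer has not been shown to be consistent for any uncountable $\kappa$, even for $r = 3$.

There is a second obstacle. It is not clear that a graph of high chromatic number has \emph{any} subgraph of chromatic number exactly $\kappa$. This is a question of Galvin \cite{galvin}, and Komj\'ath \cite{komjath} showed that a graph of chromatic number $\aleph_2$ can fail to have a subgraph of chromatic number $\aleph_1$.

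Our main theorem (Theorem \ref{main}) deals with both obstacles at once.

\begin{theorem} \label{intromain}
Suppose $\mu$ is strongly compact and remains so after adding any number of Cohen subsets of $\mu$. Let $G$ be a graph with $\chi(G) \geq \mu^{++}$ and let $H$ be a graph with fewer than $\mu$ vertices. Then $G$ has a subgraph $G'$ such that $G'$ maps homomorphically to $H$ and $\chi(G') = \chi(H)$.
\end{theorem}

Laver \cite{laver} showed that a supercompact cardinal can be made to satisfy the hypothesis, and Apter \cite{apter} did this for all supercompact cardinals simultaneously. Taking for $H$ the graphs of Erd\H{o}s and Hajnal, we get a model in which Problem \ref{ehproblem} has a positive answer for every $\kappa$ and $r$. Thus, if a proper class of supercompact cardinals is consistent, no counterexample can be constructed in ZFC. We do not decide whether ZFC alone proves the positive answer.

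The approach comes from Boney's proof that strongly compact cardinals give tameness in abstract elementary classes \cite{boney}. There, witnesses chosen separately on the small pieces of a structure are averaged along a fine, complete ultrafilter to give one witness on the whole structure. When the witnesses are colorings, this is the classical compactness theorem of de Bruijn and Erd\H{o}s \cite{dbe}. Averaging does not by itself produce a subgraph, so we produce one by forcing and average on both sides of the forcing. Averaging in the ground model shows that the generic subgraph has the right chromatic number. Averaging in the extension shows that this is already witnessed by a piece small enough to lie in the ground model.

The device of adding Cohen subsets of a large cardinal in order to prove a statement about the ground model is not ours. It comes from Harrington's proof of the Halpern--L\"auchli theorem and from its extension to measurable cardinals by Shelah \cite{sh288}; see also \cite{dh}. The new ingredient is Lemma \ref{generic}, which computes the chromatic number of the generic subgraph.

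The $\lambda$ given by Theorem \ref{intromain} is very large. For triangles and a single $\kappa$, a variation brings it down to the cardinal just above the one treated by Komj\'ath and Shelah (Theorem \ref{small}).

\begin{theorem}
If there is a strongly compact cardinal, then there is a forcing extension in which CH holds and every graph of chromatic number at least $\aleph_2$ has an uncountably chromatic triangle-free subgraph.
\end{theorem}

The paper is arranged as follows. Section \ref{prelim} collects the background on graphs and forcing, and Section \ref{labelings} restates the problem in terms of labelings. The next three sections each use a different compactness hypothesis. Section \ref{sc} analyzes generic labelings over a strongly compact cardinal, Section \ref{indes} adds indestructibility and proves the main theorem, and Section \ref{gen} uses a generic elementary embedding to get the small bound. Section \ref{conclusion} derives the answer to Problem \ref{ehproblem}, and Section \ref{further} lists some questions.

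\section{Preliminaries} \label{prelim}

Our set theory is standard and can be found in \cite{jech}. Graphs are undirected and have no loops. We write $V(G)$ and $E(G)$ for the vertices and edges of $G$, and $uv$ for the edge $\{u,v\}$. Subgraphs need not be induced.

\begin{defin} Let $G$ and $H$ be graphs and let $\nu$ be a cardinal.
\begin{enumerate}
\item The \emph{size} of $G$ is $|V(G)|$.
\item A \emph{$\nu$-coloring} of $G$ is a function $c : V(G) \to \nu$ such that $c(u) \neq c(v)$ whenever $uv \in E(G)$. The \emph{chromatic number} $\chi(G)$ is the least $\nu$ for which there is one.
\item A \emph{homomorphism} from $G$ to $H$ is a function $h : V(G) \to V(H)$ such that $h(u)h(v) \in E(H)$ whenever $uv \in E(G)$.
\end{enumerate}
\end{defin}

\begin{fact} \label{basic}
\begin{enumerate}
\item[]
\item Suppose there is a homomorphism from $G$ to $H$. Then $\chi(G) \leq \chi(H)$. If $H$ has no odd cycle of length at most $r$, then neither does $G$.
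\item If the graphs $G_i$, for $i \in I$, have the same vertex set as $G$ and $E(G) = \bigcup_{i \in I} E(G_i)$, then $\chi(G) \leq \prod_{i \in I} \chi(G_i)$.
\end{enumerate}
\end{fact}

For (1), colorings pull back, and the image of an odd cycle is a closed walk of the same length, which contains an odd cycle. For (2), color each vertex by its sequence of colors in the $G_i$.

\begin{fact}[\cite{er60}, \cite{eh66}] \label{sparse}
For every infinite $\kappa$ and every $r < \omega$, there is a graph of size $\kappa$ and chromatic number $\kappa$ with no odd cycle of length at most $r$.
\end{fact}

We also need Fodor's theorem on set mappings \cite{fodor}, whose proof is short enough to include.

\begin{lemma}[Fodor] \label{fodor}
Let $\rho$ be infinite. Suppose $S(v) \subseteq X$ has size at most $\rho$ for each $v \in X$. Let $R$ be the graph on $X$ that joins distinct $u$ and $v$ iff $u \in S(v)$ or $v \in S(u)$. Then $\chi(R) \leq \rho^+$.
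\end{lemma}

\prf It is enough to well-order $X$ so that each vertex has at most $\rho$ earlier neighbors, since we can then color by recursion. We do so by induction on $|X|$. If $|X| \leq \rho$, any well-ordering works.

Otherwise, enumerate $X$ in order type $|X|$ and let $X_\alpha$ be the closure under $S$ of the first $\alpha$ points. These sets form an increasing continuous chain with union $X$, and each has size less than $|X|$. Order each block $X_{\alpha+1} \setminus X_\alpha$ by the induction hypothesis, applied to the traces of the sets $S(v)$ on that block, and list the blocks in increasing order. If $v \in X_{\alpha+1} \setminus X_\alpha$ and $u \in X_\alpha$, then $v \notin S(u)$. So all neighbors of $v$ in earlier blocks belong to $S(v)$. \done

We use only one kind of forcing.

\begin{defin}
For a regular cardinal $\mu$, a set $I$, and a nonempty set $A$, let $\Fn(I, A, \mu)$ be the set of partial functions from $I$ to $A$ of size less than $\mu$, ordered by reverse inclusion.
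\end{defin}

This poset is $<\mu$-directed closed, so it adds no new sequences of ground model elements of length less than $\mu$. If $\mu$ is inaccessible and $|A| < \mu$, it has the $\mu^+$-chain condition. If also $|A| \geq 2$ and $|I| \geq \mu$, it is equivalent to adding $|I|$ Cohen subsets of $\mu$.

The union of a generic filter is a total function $h : I \to A$, and the filter consists of the conditions contained in $h$. We call such an $h$ a \emph{generic function}. We write $h[i \mapsto a]$ for the function obtained from $h$ by resetting its value at $i$ to $a$.

\begin{lemma} \label{modify}
If $h$ is a generic function for $\Fn(I, A, \mu)$, $i \in I$, and $a \in A$, then $h[i \mapsto a]$ is a generic function and gives the same extension.
\end{lemma}

\prf Exchanging the values $h(i)$ and $a$ at the coordinate $i$ defines an automorphism of the poset. It belongs to the ground model and carries the filter of $h$ to the filter of $h[i \mapsto a]$. \done

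\section{Labelings and richness} \label{labelings}

To keep short odd cycles out of a subgraph of $G$, we model the subgraph on a fixed graph $H$ that has none.

\begin{defin}
Let $G$ and $H$ be graphs.
\begin{enumerate}
\item An \emph{$H$-labeling} of $G$ is a partial function $h$ from $V(G)$ to $V(H)$.
\item Given an $H$-labeling $h$, let $G^h$ be the subgraph of $G$ with vertex set $\dom h$ and edge set
$$\{ uv \in E(G) : u, v \in \dom h \text{ and } h(u)h(v) \in E(H) \}.$$
\item $G$ is \emph{$H$-rich} iff $\chi(G^h) = \chi(H)$ for some $H$-labeling $h$.
\end{enumerate}
\end{defin}

Every labeling $h$ is a homomorphism from $G^h$ to $H$, so $\chi(G^h) \leq \chi(H)$ always holds. The difficulty is the reverse inequality: the labeling must be chosen once and must then defeat every coloring with too few colors. A graph with no edges causes no difficulty, and from now on we assume that $H$ has at least one edge.

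\begin{prop} \label{richsuffices}
Let $\kappa$ be infinite and suppose $G$ is $H$-rich for every $H$ of size $\kappa$. Then, for each $r < \omega$, $G$ has a subgraph of chromatic number $\kappa$ with no odd cycle of length at most $r$.
\end{prop}

\prf Take $H$ from Fact \ref{sparse} and a labeling $h$ with $\chi(G^h) = \kappa$. By Fact \ref{basic}.(1), $G^h$ is as required. \done

\section{Strongly Compact} \label{sc}

In this section we show that a generic labeling has the required property in the generic extension.

\begin{defin}[{\cite[Chapter 20]{jech}}]
An uncountable regular cardinal $\mu$ is \emph{strongly compact} iff, for every set $X$ of size at least $\mu$, there is a $\mu$-complete ultrafilter $U$ on $P_\mu X = \{ s \subseteq X : |s| < \mu \}$ that is \emph{fine}, meaning that $\{ s : x \in s \} \in U$ for each $x \in X$.
\end{defin}

Such a cardinal is inaccessible. The following is the averaging argument for colorings.

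\begin{lemma}[de Bruijn--Erd\H{o}s] \label{average}
Suppose $\mu$ is strongly compact and $\nu < \mu$. If every subgraph of $G$ of size less than $\mu$ has a $\nu$-coloring, then $G$ has a $\nu$-coloring.
\end{lemma}

\prf We may assume that $G$ has size at least $\mu$. Let $U$ be a fine, $\mu$-complete ultrafilter on $P_\mu V(G)$. For each $s \in P_\mu V(G)$, choose a $\nu$-coloring $c_s$ of the subgraph induced on $s$. By fineness and completeness, for each vertex $v$ there is a unique $c(v) < \nu$ such that
$$Z_v = \{ s : v \in s \text{ and } c_s(v) = c(v) \} \in U.$$
If $uv \in E(G)$, pick $s \in Z_u \cap Z_v$. Then $c(u) = c_s(u) \neq c_s(v) = c(v)$. \done

Closed forcing can lower the chromatic number of a large graph. Averaging limits how far.

\begin{cor} \label{preserve}
Suppose $\mu$ is strongly compact and $\chi(G) \geq \mu$. Then $\chi(G) \geq \mu$ in every extension by $\Fn(I, A, \mu)$.
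\end{cor}

\prf Let $\nu < \mu$. By Lemma \ref{average}, some subgraph of $G$ of size less than $\mu$ has no $\nu$-coloring. The forcing adds no new functions from its vertex set to $\nu$. \done

We now come to the central lemma. A name for a coloring of the generic subgraph may consult the labels of many vertices before it decides the color of $v$. The chain condition bounds the set of vertices consulted. After discarding a graph of small chromatic number, we can find an edge whose endpoints do not consult each other, and then we can set their two labels independently.

\begin{lemma}[Generic Labeling] \label{generic}
Suppose $\mu$ is strongly compact, $\chi(G) \geq \mu^{++}$, and $H$ has size less than $\mu$. If $h$ is a generic function for $\PP = \Fn(V(G), V(H), \mu)$, then $\chi(G^h) = \chi(H)$ in $V[h]$.
\end{lemma}

\prf Since $H$ has size less than $\mu$, its chromatic number is the same in $V$ and $V[h]$. Suppose the conclusion fails. Then there are a cardinal $\nu < \chi(H)$, a condition $p_0 \subseteq h$, and a name $\dot c$ such that
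$$p_0 \Vdash \text{``$\dot c$ is a $\nu$-coloring of $G^{\dot h}$,''}$$
where $\dot h$ is the canonical name for the generic function. For any generic function $f \supseteq p_0$, let $c_f$ be the interpretation of $\dot c$ by the filter of $f$. So $c_f$ is a $\nu$-coloring of $G^f$.

\medskip
\noindent{\bf Step 1: supports.} Work in $V$. For each vertex $v$, choose a maximal antichain $A_v$ below $p_0$ consisting of conditions that decide $\dot c(v)$. Set
$$S(v) = \bigcup_{p \in A_v} \dom p.$$
Then $\dom p_0 \subseteq S(v)$, and $|S(v)| \leq \mu$ by the chain condition. A generic function $f \supseteq p_0$ contains exactly one member of $A_v$, and that member decides $c_f(v)$. Therefore
\begin{equation} \label{local}
\text{if $f, f' \supseteq p_0$ are generic and $f \rest S(v) = f' \rest S(v)$, then $c_f(v) = c_{f'}(v)$.}
\end{equation}

\medskip
\noindent{\bf Step 2: discarding edges.} Still in $V$, let $G^-$ be the graph on $V(G)$ with edge set
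$$\{ uv \in E(G) : u \notin S(v) \text{ and } v \notin S(u) \}.$$
By Lemma \ref{fodor}, the discarded edges form a graph of chromatic number at most $\mu^+$. Since $\chi(G) > \mu^+$, Fact \ref{basic}.(2) gives $\chi(G^-) > \mu^+$. By Corollary \ref{preserve}, $\chi(G^-) \geq \mu$ in $V[h]$. Note that the vertices in $\dom p_0$ are isolated in $G^-$.

\medskip
\noindent{\bf Step 3: finding an edge.} Now work in $V[h]$. If $v \notin \dom p_0$ and $a \in V(H)$, then $h[v \mapsto a]$ is a generic function extending $p_0$, by Lemma \ref{modify}. So we can define $t_v : V(H) \to \nu$ by
$$t_v(a) = c_{h[v \mapsto a]}(v).$$
The map $v \mapsto t_v$ belongs to $V[h]$, because $t_v(a)$ is the value decided by the member of $A_v$ that is contained in $h[v \mapsto a]$.

Each $t_v$ belongs to $V$ by the closure of $\PP$. As $\mu$ is inaccessible in $V$, the map $v \mapsto t_v$ takes fewer than $\mu$ values. By Step 2, there is an edge $uv$ of $G^-$ with $t_u = t_v$. Call this common function $t$. Since $\nu < \chi(H)$, $t$ is not a coloring of $H$, so there is $ab \in E(H)$ with $t(a) = t(b)$.

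\medskip
\noindent{\bf Step 4: relabeling.} Set $f = h[u \mapsto a][v \mapsto b]$. This is a generic function extending $p_0$. Since $v \notin S(u)$, it agrees with $h[u \mapsto a]$ on $S(u)$. Since $u \notin S(v)$, it agrees with $h[v \mapsto b]$ on $S(v)$. By (\ref{local}),
$$c_f(u) = t_u(a) = t(a) = t(b) = t_v(b) = c_f(v).$$
But $uv \in E(G)$ and $f(u)f(v) = ab \in E(H)$, so $uv$ is an edge of $G^f$. This contradicts the fact that $c_f$ is a coloring of $G^f$. \done

\section{Indestructibly Compact} \label{indes}

Lemma \ref{generic} gives a labeling in $V[h]$, and we want one in $V$. For this we need to average once more, now in the extension.

\begin{defin}
A strongly compact cardinal $\mu$ is \emph{Cohen indestructible} iff it remains strongly compact after forcing with $\Fn(I, A, \mu)$, for every set $I$ and every nonempty $A$ with $|A| < \mu$.
\end{defin}

This is the hypothesis of Theorem \ref{intromain}. It holds of any supercompact $\mu$ that is \emph{indestructible} in the sense of Laver, that is, remains supercompact after all $<\mu$-directed closed forcing.

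\begin{theorem} \label{main}
Suppose $\mu$ is a Cohen indestructible strongly compact cardinal and $\chi(G) \geq \mu^{++}$. Then $G$ is $H$-rich for every $H$ of size less than $\mu$. Moreover, this is witnessed by a labeling of size less than $\mu$.
\end{theorem}

\prf Let $h$ be a generic function for $\Fn(V(G), V(H), \mu)$. In $V[h]$, the cardinal $\mu$ is strongly compact, and $\chi(G^h) = \chi(H)$ by Lemma \ref{generic}. Apply Lemma \ref{average} to $G^h$ in $V[h]$. For each cardinal $\nu < \chi(H)$, we get a set $X_\nu \subseteq V(G)$ of size less than $\mu$ such that $G^{h \rest X_\nu}$ has no $\nu$-coloring.

Let $X = \bigcup_{\nu < \chi(H)} X_\nu$ and $p = h \rest X$. Since $\chi(H) < \mu$ and $\mu$ is regular, $|X| < \mu$. So $p \in V$ by the closure of the forcing. For $\nu < \chi(H)$, the graph $G^p$ has no $\nu$-coloring in $V[h]$, and hence none in $V$. Thus $\chi(G^p) = \chi(H)$ holds in $V$. \done

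\begin{remark}
The proofs in Sections \ref{sc} and \ref{indes} also work for $\mu = \aleph_0$, where the needed ultrafilters exist in every model of ZFC. So it is a theorem of ZFC that every graph of chromatic number at least $\aleph_2$ is $H$-rich for every finite $H$.
\end{remark}

\section{Generically Compact} \label{gen}

We now look for a small $\lambda$, using a strongly compact cardinal and no indestructibility. Fix an infinite cardinal $\kappa$. For a set $I$ of ordinals, write
$$\QQ(I) = \Fn(I, \kappa^+, \kappa^+).$$
Its conditions have size at most $\kappa$, and it adds no new $\kappa$-sequences.

Corollary \ref{preserve} is not available for this forcing, so we cannot expect a generic labeling to succeed every time. The next lemma, which is proved in ZFC, shows that its failure is just as useful: the overlaps between the supports of conditions give triangle-free subgraphs of their own.

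\begin{lemma} \label{overlap}
Let $H$ be a graph on $\kappa^+$ with $\chi(H) = \kappa^+$. Let $G$ be a graph and $e : V(G) \to I$ an injection. Suppose that
\begin{enumerate}
\item $\QQ(I)$ forces that $G^{\dot f \circ e}$ has a $\kappa$-coloring, where $\dot f$ names the generic function; and
\item every triangle-free subgraph of $G$ has a $\kappa$-coloring.
\end{enumerate}
Then $\chi(G) \leq 2^\kappa$.
\end{lemma}

\prf Let $\dot c$ be a name for the coloring in (1).

Fix a vertex $v$. We build a $\subseteq$-increasing sequence $\seq{q_a : a < \kappa^+}$ of conditions, none with $e(v)$ in its domain. At stage $a$, extend $\bigcup_{b < a} q_b \cup \{(e(v), a)\}$ to a condition that decides $\dot c(v)$. Let $t(a) < \kappa$ be the value decided, and let $q_a$ be this condition with the coordinate $e(v)$ removed. As $\chi(H) > \kappa$, there is an edge $a_v b_v$ of $H$ with $a_v < b_v$ and $t(a_v) = t(b_v)$. Call this value $n_v$, and set $p_v = q_{b_v}$. Then both
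$$p_v \cup \{(e(v), a_v)\} \quad \text{and} \quad p_v \cup \{(e(v), b_v)\}$$
force $\dot c(v) = n_v$.

Let $\seq{x_v(i) : i < \gamma_v}$ be the increasing enumeration of $\dom p_v \cup \{e(v)\}$, and let $i_v$ be the index of $e(v)$. The \emph{pattern} of $v$ is
$$\big( a_v,\ b_v,\ n_v,\ \gamma_v,\ i_v,\ \seq{p_v(x_v(i)) : i < \gamma_v,\ i \neq i_v} \big).$$
There are at most $(\kappa^+)^\kappa = 2^\kappa$ patterns. So it is enough to fix a pattern and show that the subgraph induced on the set $C$ of vertices with that pattern has chromatic number at most $2^\kappa$. Write $a, b, n, \gamma$ for the first four entries of the pattern.

\medskip
\noindent{\bf Claim:} If $u, v \in C$ and $uv \in E(G)$, then $x_u(i) = x_v(j)$ for some $i \neq j$.

Suppose not, and consider the conditions $p_u \cup \{(e(u), a)\}$ and $p_v \cup \{(e(v), b)\}$. Any point in both domains has the form $x_u(i) = x_v(i)$. Here $i \neq i_u = i_v$, because $e(u) \neq e(v)$. So the two conditions agree at that point, since $u$ and $v$ have the same pattern. Their union is therefore a condition. It forces that $uv$ is an edge of $G^{\dot f \circ e}$ and that $\dot c(u) = n = \dot c(v)$, a contradiction. \hfill $\dag_{\text{Claim}}$

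\medskip
For $i < j < \gamma$, let $G_{ij}$ be the graph on $C$ whose edges are those $uv \in E(G)$ with $x_u(j) = x_v(i)$ or $x_v(j) = x_u(i)$. By the Claim, these graphs cover the edges of $G$ inside $C$.

Each $G_{ij}$ is triangle-free. Indeed, $x_u(j) = x_v(i)$ implies $x_u(i) < x_v(i)$. So the endpoints of an edge have different $i$th entries, and if $u$ has the smaller one, then $x_u(j) = x_v(i)$. Suppose $u, v, w$ form a triangle in which $u$ has the smallest $i$th entry. Then $x_v(i) = x_u(j) = x_w(i)$, which is impossible as $v$ and $w$ are adjacent.

By (2), each $G_{ij}$ has a $\kappa$-coloring. There are at most $\kappa$ of these graphs, so Fact \ref{basic}.(2) bounds the chromatic number of the subgraph on $C$ by $\kappa^\kappa = 2^\kappa$. \done

To obtain hypothesis (1), we use the ultrapower by a fine ultrafilter. The way the embedding is lifted is standard, and goes back to Kunen's consistency proof for the product measure extension axiom; see \cite{fleissner}.

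\begin{theorem} \label{small}
Suppose $\theta > \kappa$ is strongly compact and $g$ is a generic function for $\QQ(\theta)$. In $V[g]$, we have $2^\kappa = \kappa^+$, and every graph of chromatic number at least $\kappa^{++}$ has a triangle-free subgraph of chromatic number greater than $\kappa$.
\end{theorem}

\prf By density, each function in ${}^\kappa 2$ is copied by $g$ on one of the intervals $[\kappa \cdot \alpha, \kappa \cdot (\alpha+1))$ with $\alpha < \kappa^+$. No new such functions are added, so $2^\kappa = \kappa^+$ in $V[g]$.

Let $G \in V[g]$ be a graph all of whose triangle-free subgraphs in $V[g]$ have $\kappa$-colorings. We show that $\chi(G) \leq 2^\kappa$ in $V[g]$. Adding isolated vertices, we may assume that $V(G)$ is a cardinal $\lambda \geq \theta$. Using Fact \ref{sparse} in $V[g]$, fix a triangle-free graph $H$ on $\kappa^+$ with $\chi(H) = \kappa^+$.

In $V$, let $j : V \to M$ be the ultrapower by a fine, $\theta$-complete ultrafilter on $P_\theta \lambda$, and let $Y$ be the element represented by the identity function. Then $j$ is the identity on $V_\theta$, and $M$ is closed under $\kappa$-sequences. By \L o\'s' Theorem and fineness,
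$$j''\lambda \subseteq Y \subseteq j(\lambda) \quad \text{and} \quad M \models |Y| < j(\theta).$$
In particular, $j(\theta) > \theta$. Set $I = j(\theta) \setminus \theta$. Choose an injection $d : Y \to I$ in $M$, and define the injection $e : \lambda \to I$ by $e(v) = d(j(v))$.

By the closure of $M$, we have $j(\QQ(\theta)) = \QQ(j(\theta)) \cong \QQ(\theta) \times \QQ(I)$. The poset $\QQ(I)$ is the same in $V$ and $V[g]$. Let $f$ be any generic function for $\QQ(I)$ over $V[g]$. Then $g \cup f$ is generic for $j(\QQ(\theta))$ over $V$, and so over $M$. Since $j$ fixes each condition in $\QQ(\theta)$, it extends to an elementary embedding
$$j : V[g] \to M[g][f].$$
As $\kappa^+ < \theta$, we have $j(\kappa) = \kappa$ and $j(H) = H$.

In $M[g][f]$, the function $f \circ d$ is an $H$-labeling of $j(G)$ with domain $Y$. So $j(G)^{f \circ d}$ is a triangle-free subgraph of $j(G)$. By elementarity, it has a $\kappa$-coloring $c^* \in M[g][f]$. The map $j \rest \lambda$ is a homomorphism from $G^{f \circ e}$ to $j(G)^{f \circ d}$. Thus $c^* \circ (j \rest \lambda)$ is a $\kappa$-coloring of $G^{f \circ e}$, and it belongs to $V[g][f]$.

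Since $f$ was arbitrary, hypothesis (1) of Lemma \ref{overlap} holds in $V[g]$. Hypothesis (2) holds by the choice of $G$. So $\chi(G) \leq 2^\kappa = \kappa^+$. \done

\section{Conclusion} \label{conclusion}

We now return to the problem of Erd\H{o}s and Hajnal.

\begin{theorem} \label{answer}
Suppose $\mu$ is a Cohen indestructible strongly compact cardinal, $\aleph_0 \leq \kappa < \mu$, and $r < \omega$. Then every graph of chromatic number at least $\mu^{++}$ has a subgraph of chromatic number exactly $\kappa$ with no odd cycle of length at most $r$.

In particular, if there is a proper class of such cardinals, then Problem \ref{ehproblem} has a positive answer for all $\kappa$ and $r$, with $\lambda$ independent of $r$.
\end{theorem}

\prf Combine Theorem \ref{main} with Proposition \ref{richsuffices}. For the last statement, take $\lambda = \mu^{++}$, where $\mu$ is the least such cardinal above $\kappa$. \done

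The consistency of the hypothesis is known.

\begin{fact}[\cite{laver}, \cite{apter}] \label{prep}
If $\mu$ is supercompact, then there is a set forcing extension in which $\mu$ is an indestructible supercompact cardinal. Moreover, every model of ZFC has a class forcing extension satisfying ZFC in which all of its supercompact cardinals are indestructible supercompact cardinals.
\end{fact}

\begin{cor}
If ZFC is consistent with a proper class of supercompact cardinals, then it is consistent that Problem \ref{ehproblem} has a positive answer for every infinite $\kappa$ and every $r$.
\end{cor}

\prf Apply Theorem \ref{answer} in the class forcing extension of Fact \ref{prep}. \done

One supercompact cardinal is enough for all $\kappa$ below it, including the first open case $\kappa = \aleph_1$. Theorem \ref{answer} also gives an eventual positive answer to Galvin's question. Under its hypothesis, every infinite $\kappa < \mu$ is the chromatic number of a subgraph of every graph of chromatic number at least $\mu^{++}$. So examples like the one in \cite{komjath}, omitting a value below $\mu$, cannot have arbitrarily large chromatic number.

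\section{Further work} \label{further}

The main remaining question is whether a negative answer to Problem \ref{ehproblem} is consistent. Our results do not rule out a proof of the positive answer in ZFC.

A more modest question is whether indestructibility can be dropped from Theorem \ref{main}. It is used exactly once, to find a small witness inside $G^h$. Without it, we still know from Lemma \ref{generic} that the generic labeling works. However, we cannot exclude that $G^h$ has small chromatic number on each of its pieces of size less than $\mu$.

We also have no lower bound on the consistency strength of the positive answer. It would be interesting to know whether it holds in $L$, where guessing principles might take the place of the generic labeling.

Finally, our two results have different strengths. Theorem \ref{answer} gives an exact chromatic number and excludes all short odd cycles, but its $\lambda$ lies above a strongly compact cardinal. Theorem \ref{small} has a small $\lambda$, but it excludes only triangles and gives only a lower bound on the chromatic number. Is it consistent that, for every $r$, each graph of chromatic number at least $\aleph_2$ has a subgraph of chromatic number exactly $\aleph_1$ with no odd cycle of length at most $r$?

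\end{document}
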